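\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\def\Ocal{\mathcal O}
\def\Dcal{\mathcal D}
\def\Mcal{\mathcal M}
\def\Bcal{\mathcal B}
\def\Zcal{\mathcal Z}
\def\Pbb{\mathbb P}
\def\Rbb{\mathbb R}
\def\Cbb{\mathbb C}
\def\Zbb{\mathbb Z}
\def\Tbb{\mathbb T}
\def\Qbb{\mathbb Q}
\def\Gbb{\mathbb G}
\def\m{\mathrm m}
\def\reg{\mathrm{reg}}
\def\Log{\mathrm{Log}}

\begin{document}

\title[A short proof of Trieu's theorem]{A short proof of Trieu's theorem on the Mahler measure of exact polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mahler measure, regulators, dilogarithm, relative motivic cohomology.}
\subjclass[2020]{Primary: 19F27; Secondary: 11G55, 11R06, 19E15}

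\begin{abstract}
Assuming Beilinson's conjecture, Trieu has expressed the Mahler measure of certain exact polynomials in three variables by an elliptic curve $L$-value and values of the Bloch--Wigner dilogarithm. We give a short proof, under the same hypotheses, which uses no polylogarithmic complex. The required element of $K_4^{(3)}$ comes from the long exact sequence of a map from a curve to a torus, and its residues are removed by averaging over torsion translations. We also make explicit a residue term in Stokes' formula which the original proof takes to be zero. We give a criterion for its vanishing, and examples where it does not vanish.
\end{abstract}

\maketitle

\section*{Introduction}

The Mahler measure $\m(P)$ of a nonzero polynomial $P$ in $n$ variables is the mean value of $\log|P|$ on the unit torus $\Tbb^n$. Let $P\in\Qbb[x,y,z]$ be irreducible, with zero locus $V_P\subset\Gbb_m^3$ and with leading coefficient $\tilde P(x,y)$ in the variable $z$. Deninger \cite{Den97} wrote $\m(P)-\m(\tilde P)$ as $-\frac1{4\pi^2}\int_\Gamma\eta$, where the form $\eta$ represents the regulator of the symbol $\{x,y,z\}$ and
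\[
\Gamma=V_P(\Cbb)\cap\{|x|=|y|=1,\ |z|\ge1\}
\]
is oriented by its projection to $\Tbb^2$. The boundary $\partial\Gamma$ is carried by the set $\Sigma=V_P(\Cbb)\cap\Tbb^3$. As Maillot observed, this set lies on
\[
W_P=V_P\cap\tau(V_P),\qquad \tau(x,y,z)=(1/x,1/y,1/z).
\]
When $\eta$ is exact, one therefore expects $\m(P)$ to be governed by $W_P$. Lal\'in \cite[Theorem 2]{Lal15} proved a result of this kind for elliptic curves, under Beilinson's conjecture. Trieu \cite[Theorem 0.2]{Tri26} removed several of her hypotheses and obtained formulas which also contain values of the Bloch--Wigner dilogarithm $D$. The purpose of this article is to simplify the proof of Trieu's theorem.

The setting is as follows. We suppose that $W_P$ is a curve of genus 1, with smooth projective model $C$ and Jacobian $E$, and that
\begin{equation}\label{dec}
x\wedge y\wedge z=\sum_j f_j\wedge(1-f_j)\wedge g_j\quad\text{in }\textstyle\bigwedge^3\Qbb(V_P)^\times_\Qbb .
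\end{equation}
As in \cite{Tri26}, it is understood that $f_j$, $1-f_j$ and $g_j$ restrict to nonzero rational functions on $C$. (One may allow rational coefficients in \eqref{dec} without changing any argument.) For a field $k$, let $B_2(k)$ be the $\Qbb$-vector space on symbols $\{t\}_2$, $t\in\Pbb^1(k)$, modulo the five-term relations and $\{0\}_2=\{1\}_2=\{\infty\}_2=0$. The Bloch group $\Bcal(k)$ is the kernel of the map $\{t\}_2\mapsto(1-t)\wedge t$ to $\bigwedge^2k^\times_\Qbb$. For a closed point $p$ of $C$, put
\[
u_p=\sum_j v_p(g_j)\{f_j(p)\}_2+v_p(g_j\circ\tau)\{f_j\circ\tau(p)\}_2\ \in B_2(\Qbb(p)).
\]
A complex point $q$ above $p$ is an embedding of $\Qbb(p)$ in $\Cbb$, and we write $u_q$ for the image of $u_p$.

The relation \eqref{dec} provides an explicit primitive $\rho_V$ of $\eta$ on a dense open subset of $V_P$, and a closed form $\rho_C=\rho_V+\tau^*\rho_V$ on a dense open subset of $C$ (Section \ref{s:class}). We denote by $\varepsilon$ the error in Stokes' formula for $\rho_V$ on $\Gamma$:
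\begin{equation}\label{eps}
\m(P)=\m(\tilde P)-\frac1{8\pi^2}\int_{\partial\Gamma}\rho_C+\varepsilon .
\end{equation}
It can come only from residues of $\rho_V$. To describe them, choose a smooth projective model $X$ of $V_P$ on which $x,y,z,f_j,g_j$ are morphisms to $\Pbb^1$, and put $\bar\Gamma=\{|x|=|y|=1,\ 1\le|z|\le\infty\}\subset X(\Cbb)$. Let $\Lambda$ be the subgroup of $\Rbb$ generated by the numbers
\[
R_Z(p)=\sum_j v_Z(g_j)D(f_j(p)),\qquad Z\subset X_\Cbb\text{ an irreducible curve},\quad p\in Z\cap\bar\Gamma .
\]
For instance, $\Lambda=0$ if the $g_j$ have no zeros or poles on $\bar\Gamma$, or if $f_j$ takes values in $\Pbb^1(\Rbb)$ at all those of $g_j$.

\begin{thm}\label{main}
Let $P\in\Qbb[x,y,z]$ be irreducible, let $W_P$ be a curve of genus 1, and let \eqref{dec} hold.
\begin{enumerate}
\item[(a)] Each $u_p$ lies in $\Bcal(\Qbb(p))$.
\end{enumerate}
Suppose also that $\Gamma$ and its boundary $\Sigma$ lie in the regular loci $V_P^\reg$ and $W_P^\reg$, respectively.
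\begin{enumerate}
\item[(b)] The cycle $\partial\Gamma$ has a class in $H_1(C(\Cbb),\Zbb)^+$, and $\varepsilon\in\frac1{4\pi}\Lambda$. In particular, $\varepsilon=0$ if $\Lambda=0$.
\end{enumerate}
Suppose finally that Beilinson's Conjecture \ref{conj} holds for $C$.
\begin{enumerate}
\item[(c)] If every $u_p$ is zero, then $\m(P)=\m(\tilde P)+a\cdot L'(E,-1)+\varepsilon$ for some $a\in\Qbb$.
\item[(d)] If not, put $S'=\{p:u_p\ne0\}$, let $K\subset\Cbb$ be its splitting field, and fix $\Ocal\in S'(K)$. If an integer $N\geq1$ annihilates in $E(K)$ all differences of points of $S'(K)$, then
\[
\m(P)=\m(\tilde P)+a\cdot L'(E,-1)+\frac1{4N\pi}\sum_{q\in S'(K)\setminus\{\Ocal\}}b_q\cdot D(u_q)+\varepsilon\qquad(a\in\Qbb,\ b_q\in\Zbb).
\]
\end{enumerate}
\end{thm}

The hypotheses are those of \cite[Theorem 0.2]{Tri26}, and so are the conclusions, except that $\varepsilon$ does not appear there. The proof of \cite[Lemma 4.8]{Tri26} applies Stokes' theorem without regard to the singularities of $\rho_V$, which amounts to taking $\varepsilon=0$. Theorem \ref{main} thus gives Trieu's formulas, with the same constants, whenever that step is valid. It is not always valid. In Section \ref{s:fail} we give a polynomial satisfying all the hypotheses for which $\varepsilon=-L'(\chi_{-3},-1)$. Omitting $\varepsilon$ would force this number to be a rational multiple of $L'(E,-1)$. We therefore regard the term as a necessary correction, and we do not claim the uncorrected formulas when $\varepsilon\neq0$.

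The main difficulty is to show that $\rho_C$ is the regulator of a motivic class. Trieu obtains this class from de Jeu's complexes, which are built from multi-relative $K$-theory \cite{dJ95}. Her argument then needs de Jeu's theorems on residues and regulator integrals \cite{dJ96,dJ00}, a formula of Goncharov \cite{Gon96}, and Suslin's theorem on the Bloch group. The recent constructions in \cite{BLN26} also go through de Jeu's map, and Bolbachan \cite{Bol24} passes from symbols to motivic classes by way of higher Chow groups. We use none of these results. Proposition \ref{key} gives the class and its regulator together, from a long exact sequence and the fact that complex conjugation acts by $-1$ on the $H^1$ of a split torus. To pass to the complete curve, Trieu modifies the symbol over $K$ by Bloch's trick, and then proves a reciprocity law, independence of choices and Galois invariance. We replace these steps by one average over $E[N]$.

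Several ideas are borrowed. The symmetrization by $\tau$ and the elements $u_p$ are taken from \cite{Tri26}, following \cite{Lal15}, and Lemma \ref{res} is the usual residue computation, carried out for curves in \cite{Tri26}. The primitive of $\eta$ is Goncharov's \cite{Gon00}. Obtaining the dilogarithm from a relative class goes back to Bloch \cite{Blo00} and also underlies de Jeu's work. Our class is a secondary cup product, in the spirit of Deninger's Massey products \cite{Den95}. Averaging over torsion translations is a familiar device from the theory of the Eisenstein symbol \cite{Bei86}.

Section \ref{s:reg} lists the general properties of the regulator that we use, and Section \ref{s:forms} contains two computations with differential forms. Theorem \ref{main} is proved in Section \ref{s:main}. The estimate of $\varepsilon$ (Proposition \ref{stokes}) has no counterpart in \cite{Tri26} and is used only for part (b). Section \ref{s:ex} gives examples.

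\section{The Beilinson regulator}\label{s:reg}

In this section all varieties are smooth over $\Qbb$. Complex conjugation on complex points is denoted by $c$, and a superscript $+$ indicates $c$-invariants.

\subsection{Deligne cohomology}
We write $H^n_\Dcal(Y,\Rbb(j))$ for the Deligne--Beilinson cohomology of $Y_\Rbb$. It is computed by Burgos' complex, which is functorial in $Y$ \cite[Theorem 2.6, Corollary 2.7]{Bur97}. In weight 3, the term of degree $n\le3$ consists of the real $c$-invariant $(n-1)$-forms on $Y(\Cbb)$ with logarithmic singularities at infinity. Locally on a good compactification, such a form is a polynomial in smooth forms and in $\log|w|$, $dw/w$, $d\bar w/\bar w$, where $w$ runs over equations of the boundary components. The differential between these terms is $-d$, so that
\[
H^2_\Dcal(Y,\Rbb(3))=H^1(Y(\Cbb),\Rbb)^+ .
\]
The cup product of cocycles $a$ and $b$, of weights $j,k$ and degrees $n<2j$, $m<2k$, is represented by
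\begin{equation}\label{cup}
(-1)^nr_j(a)\wedge b+a\wedge r_k(b),\qquad\text{where } r_j(a)=\partial a^{j-1,n-j}-\bar\partial a^{n-j,j-1}
\end{equation}
(see \cite[Theorem 3.3]{Bur97}).

\begin{lm}\label{van}
If $Y$ is a product of copies of $\Gbb_m$ and $\Pbb^1\setminus\{0,1,\infty\}$, then $H^2_\Dcal(Y,\Rbb(3))=0$.
\end{lm}

\begin{proof}
The space $H^1(Y(\Cbb),\Rbb)$ is spanned by forms $d\arg h$ with $h\in\Ocal(Y)^\times$, and $c^*d\arg h=-d\arg h$.
\end{proof}

\subsection{Motivic cohomology and the regulator}
Let $\reg:H^n_\Mcal(Y,\Qbb(j))\to H^n_\Dcal(Y,\Rbb(j))$ be Beilinson's regulator, where $H^n_\Mcal(Y,\Qbb(j))=K^{(j)}_{2j-n}(Y)$. It sends a unit $h$ to $\log|h|$. It is induced by a morphism of motivic ring spectra (\cite[Section 3]{HS15}, \cite[Section 5]{Sch15}), so it is compatible with pull-backs, products and mapping cones. We use the following standard facts.

\begin{enumerate}
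\item[(R1)] \emph{Relative cohomology.} For a morphism $\phi:Y\to T$, let $H^n(\phi)$ be the cohomology of its mapping cone, in either theory and in a fixed weight. There is an exact sequence
\[
H^{n-1}(T)\to H^{n-1}(Y)\xrightarrow{\ \delta\ }H^n(\phi)\to H^n(T)\xrightarrow{\ \phi^*}H^n(Y),
\]
which is natural for commutative squares and compatible with $\reg$. The group $H^3_\Dcal(\phi,\Rbb(3))$ is computed by the cone of Burgos' complexes. Thus a cocycle $a$ of degree 3 on $T$ and a cochain $b$ of degree 2 on $Y$ with $\phi^*a=db$ define a class $[a,b]$ lifting $[a]$, and $[0,b]=\pm\delta[b]$.

\item[(R2)] \emph{Galois descent} \cite[Theorem 1.3]{DS91}. For a finite Galois extension $L/\Qbb$, pull-back identifies $H^n_\Mcal(Y,\Qbb(j))$ with the Galois invariants of $H^n_\Mcal(Y_L,\Qbb(j))$.

\item[(R3)] \emph{Localization} \cite{DS91}. For a dense open subset $Y$ of a curve $C$, the sequence
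\[
H^2_\Mcal(C,\Qbb(3))\to H^2_\Mcal(Y,\Qbb(3))\to\bigoplus_{p\in C\setminus Y}H^1_\Mcal(\Qbb(p),\Qbb(2))
\]
is exact. Under $\reg$, the second map corresponds, up to a nonzero constant, to taking the periods around the points of $(C\setminus Y)(\Cbb)$.

\item[(R4)] \emph{Borel's theorem} \cite{Bor74,Bur02}. For a number field $k$, the regulator $H^1_\Mcal(k,\Qbb(2))\to\bigoplus_{k\hookrightarrow\Cbb}\Rbb(1)$ is injective.
\end{enumerate}

\begin{lm}\label{ext}
Let $Y$ be a dense open subset of a curve $C$, and let $\nu\in H^1(C(\Cbb),\Rbb)$. If the restriction of $\nu$ to $Y(\Cbb)$ is the regulator of a class $\alpha\in H^2_\Mcal(Y,\Qbb(3))$, then $\nu$ is the regulator of a class in $H^2_\Mcal(C,\Qbb(3))$.
\end{lm}

\begin{proof}
The periods of $\nu$ around the missing points are zero. By (R3) and (R4), $\alpha$ extends to $C$. The extension has regulator $\nu$, because $H^1(C(\Cbb),\Rbb)$ injects into $H^1(Y(\Cbb),\Rbb)$.
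\end{proof}

\subsection{Beilinson's conjecture}
We take the conjecture in the form used in \cite[Section 1.5]{Tri26}.

\begin{conj}\label{conj}
Let $C/\Qbb$ be smooth and projective of genus 1, with Jacobian $E$, and let $\gamma^+$ generate $H_1(C(\Cbb),\Qbb)^+$. Then every nonzero $\beta\in H^2_\Mcal(C,\Qbb(3))$ satisfies
\[
\frac1{(2\pi i)^2}\int_{\gamma^+}\reg(\beta)\in\Qbb^\times\cdot L'(E,-1).
\]
\end{conj}

\section{Goncharov's differential forms}\label{s:forms}

The function $D(t)=\operatorname{Im}\mathrm{Li}_2(t)+\arg(1-t)\log|t|$ is continuous on $\Pbb^1(\Cbb)$ and real analytic away from $0,1,\infty$. It satisfies
\[
dD(t)=\log|t|\,d\arg(1-t)-\log|1-t|\,d\arg t,\qquad D(\bar t)=D(1-t)=D(1/t)=-D(t).
\]
Its singularity at $0$ is visibly logarithmic, and by symmetry so are those at $1$ and $\infty$. Following \cite{Gon00}, put
\begin{align*}
\eta(f,g,h)&=\log|f|\Bigl(\tfrac13\,d\log|g|\wedge d\log|h|-d\arg g\wedge d\arg h\Bigr)+\text{cyclic permutations},\\
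\rho(f,g)&=-D(f)\,d\arg g+\tfrac13\log|g|\bigl(\log|1-f|\,d\log|f|-\log|f|\,d\log|1-f|\bigr).
\end{align*}
The form $\eta(f,g,h)$ is trilinear and alternating. For functions defined over $\Qbb$, both forms are $c$-invariant and have logarithmic singularities. We abbreviate $\eta=\eta(x,y,z)$.

\begin{lm}\label{forms}
The form $\eta$ represents $\reg\{x,y,z\}\in H^3_\Dcal(\Gbb_m^3,\Rbb(3))$, and $d\rho(f,g)=\eta(f,1-f,g)$.
\end{lm}

\begin{proof}
Put $\vartheta=\log|x|\,d\arg y-\log|y|\,d\arg x$. By \eqref{cup}, the classes $\reg\{x,y\}$ and $\reg\{x,y,z\}$ are represented by $i\vartheta$ and by
\[
\Omega=\log|z|\operatorname{Re}\Bigl(\frac{dx}x\wedge\frac{dy}y\Bigr)-\vartheta\wedge d\arg z .
\]
Expanding gives $\eta=\Omega+d\kappa$, where $\kappa=\frac13\log|z|(\log|y|\,d\log|x|-\log|x|\,d\log|y|)$. This proves the first assertion. On the surface $y=1-x$ we have $\Omega=-dD(x)\wedge d\arg z$ and $\rho(x,z)=-D(x)\,d\arg z+\kappa$, which proves the second.
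\end{proof}

\begin{lm}\label{res}
Let $Z=\{w=0\}$ be a smooth divisor near a point $p$ of a complex manifold. Let $f,1-f,g$ be meromorphic functions with no zeros or poles outside $Z$. Let $\Delta$ be a smooth real surface meeting $Z$ transversally at $p$. Then, with the circles oriented by $\arg w$,
\[
\lim_{s\to0}\int_{\Delta\cap\{|w|=s\}}\rho(f,g)=-2\pi\,v_Z(g)D(f(p)).
\]
\end{lm}

\begin{proof}
Each $h\in\{f,1-f,g\}$ is $w^{v_Z(h)}$ times a unit, and $w$ is a smooth coordinate on $\Delta$. On the circle $w=se^{i\theta}$ we therefore have $\log|h|=O(|\log s|)$, $d\log|h|=O(s)\,d\theta$ and $d\arg h=(v_Z(h)+O(s))\,d\theta$. The result follows from the continuity of $D$.
\end{proof}

\section{Main result}\label{s:main}

\subsection{The class in Deligne cohomology}\label{s:class}
Put $\rho_V=\sum_j\rho(f_j,g_j)$. By \eqref{dec} and Lemma \ref{forms}, $d\rho_V=\eta$ wherever $\rho_V$ is defined on $V_P^\reg$. Choose a $\tau$-stable dense open subset $Y\subset W_P^\reg$ at whose points all the $f_j,1-f_j,g_j$ are regular and invertible. Let $(F_i,G_i)$ be the family of pairs of functions on $Y$ made up of the $(f_j,g_j)$ and the $(f_j\circ\tau,g_j\circ\tau)$. Since $\tau$ changes the sign of $x\wedge y\wedge z$, we have
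\begin{equation}\label{cocycle}
\sum_iF_i\wedge(1-F_i)\wedge G_i=0\quad\text{in }\textstyle\bigwedge^3\Qbb(Y)^\times_\Qbb .
\end{equation}
Hence $\rho_C=\sum_i\rho(F_i,G_i)$ is closed, and it has a class in $H^2_\Dcal(Y,\Rbb(3))$. By Lemma \ref{res}, its period around a point $q\in C(\Cbb)$ is
\begin{equation}\label{period}
\oint_q\rho_C=-2\pi D(u_q).
\end{equation}

\begin{lm}\label{bloch}
For every closed point $p$ of $C$, we have $u_p\in\Bcal(\Qbb(p))$.
\end{lm}

\begin{proof}
Fix a uniformizer at $p$. Taking the order and the leading coefficient defines a linear map $e:\Qbb(C)^\times_\Qbb\to\Qbb\oplus\Qbb(p)^\times_\Qbb$. If $F(p)$ is $0$, $1$ or $\infty$, then respectively $e(1-F)=0$, $e(F)=0$ or $e(F)=e(1-F)$. So $\bigwedge^3e$ kills the corresponding terms of \eqref{cocycle}. In the remaining terms, $F_i$ and $1-F_i$ have order zero. The component of the relation in $\bigwedge^2\Qbb(p)^\times_\Qbb\otimes\Qbb$ is thus $\sum v_p(G_i)\,F_i(p)\wedge(1-F_i(p))=0$, summed over these terms.
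\end{proof}

\subsection{The Mahler measure as a period}\label{s:period}
From now on $\Gamma\subset V_P^\reg$ and $\Sigma\subset W_P^\reg$. The compact set $\Sigma$ is the fixed locus of the antiholomorphic involution $c\tau$ of $W_P^\reg(\Cbb)$, so it is a finite disjoint union of smooth circles. We use the proper map
\[
\Log=(\log|x|,\log|y|,\log|z|):V_P(\Cbb)\to\Rbb^3 .
\]

\begin{lm}\label{cycle}
The boundary $\partial\Gamma$ is an integral 1-cycle on $\Sigma$, fixed by $c$ and by $\tau$. If $B$ is a small open cube about $0\in\Rbb^3$ and $r\in B$ is a regular value, then $\partial\Gamma$ is homologous to $\Log^{-1}(r)$ in $\Log^{-1}(B)$.
\end{lm}

\begin{proof}
A vertical line in $V_P$ above a point of $\Tbb^2$ would be stable under $c\tau$. It would then lie in $W_P$, which has genus 1. So $\Gamma\to\Tbb^2$ has finite fibres, and $(x,y):V_P\to\Gbb_m^2$ is \'etale along $\Gamma$ outside a semialgebraic set of dimension at most 1. At the \'etale points, $\Log$ is transverse to the ray $\ell=\{(0,0)\}\times(0,\infty)$. There the orientation of $\Gamma\setminus\Sigma=\Log^{-1}(\ell)$ is the preimage orientation, because a holomorphic map preserves orientations.

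A Borel--Moore class of top degree is determined by its generic multiplicities. Hence the chain $\Gamma$ is the pull-back of $\ell$, defined through cohomology with supports and Poincar\'e duality on $V_P^\reg(\Cbb)$. Its boundary is then the pull-back of the point $0$. This is a cycle on $\Sigma$, homologous in $\Log^{-1}(B)$ to the pull-back of $r$. Finally, $c$ preserves $\Gamma$ and the orientation of $\Tbb^2$, and $\tau=c$ on $\Sigma$.
\end{proof}

The form $\rho_C$ is invariant under $c\tau$, which reverses small loops around the points of $\Sigma$. Its periods around these points therefore vanish. We define $\int_{\partial\Gamma}\rho_C$ as $\int_\gamma\rho_C$, where $\gamma$ is a cycle in $Y(\Cbb)$ obtained from $\partial\Gamma$ by small detours around finitely many points. The value does not depend on the detours, and this gives \eqref{eps} its precise meaning.

\begin{prop}\label{stokes}
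We have $\varepsilon\in\frac1{4\pi}\Lambda$.
\end{prop}

\begin{proof}
We move $\Gamma$ into general position. Let $\Zcal\subset X(\Cbb)$ be the set of zeros and poles of $z$ and of the $f_j,1-f_j,g_j$. For $r\in B$, put
\[
P_r=P(e^{r_1}x,e^{r_2}y,e^{r_3}z),\qquad \Gamma_r=\{|x|=e^{r_1},\ |y|=e^{r_2},\ e^{r_3}\le|z|\le\infty\}\subset X(\Cbb).
\]
By Sard's theorem, for general $r$ these conditions cut out a compact oriented surface with boundary, transversally. Moreover, $\Gamma_r$ meets $\Zcal$ transversally, at finitely many points which are interior to $\Gamma_r$ and smooth on $\Zcal$. Such $r$ form a dense open set which is semialgebraic in the $e^{r_k}$, so it has finitely many components. We let $r$ tend to $0$ within one component. Then the number of points of $\Gamma_r\cap\Zcal$ is constant, and $\partial\Gamma_r=\Log^{-1}(r)$ moves by an isotopy avoiding $\Zcal$.

\emph{The integral over $\Gamma_r$.} On $\Gamma_r$ we have
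\[
-\eta=(\log|z|-r_3)\,d\arg x\wedge d\arg y+\bigl(r_1\,d\arg y\wedge d\arg z+r_2\,d\arg z\wedge d\arg x+r_3\,d\arg x\wedge d\arg y\bigr).
\]
By Jensen's formula, the first term has integral $4\pi^2(\m(P_r)-\m(\widetilde{P_r}))$. Both Mahler measures are convex in $r$, hence continuous. The finite fibres of a semialgebraic map have bounded cardinality \cite{BCR98}. So the integrals over $\Gamma_r$ of the three forms $d\arg\wedge\,d\arg$ are bounded, and so is the length of $\partial\Gamma_r$ in $(\Cbb^\times)^3$. In particular, $\int_{\Gamma_r}\eta\to-4\pi^2(\m(P)-\m(\tilde P))$. On the other hand, Stokes' theorem and Lemma \ref{res} give
\[
\int_{\Gamma_r}\eta=\int_{\partial\Gamma_r}\rho_V+2\pi\sum_{Z\subset\Zcal}\ \sum_{p\in Z\cap\Gamma_r}\pm R_Z(p).
\]
Along a subsequence, the signs are constant and the points $p$ converge to points of $Z\cap\bar\Gamma$. Along this subsequence,
\begin{equation}\label{interior}
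4\pi^2(\m(P)-\m(\tilde P))+\lim\int_{\partial\Gamma_r}\rho_V\in2\pi\Lambda .
\end{equation}

\emph{The integral over $\partial\Gamma_r$.} Let $\Zcal_V$ be the image of $\Zcal$ in $V_P$. Take a tubular neighbourhood $U$ of $\Sigma$ in $V_P^\reg(\Cbb)$ which meets only those components of $\Zcal_V$ that meet $\Sigma$. We may assume that $B$ was chosen with $\Log^{-1}(B)\subset U$. The 2-form $\eta$ is closed on $U$ and $\dim\Sigma\le1$. By the relative Poincar\'e lemma, $\eta=d\omega$ for a smooth form $\omega$ on $U$ which vanishes at each point of $\Sigma$. The bound on the length gives $\int_{\partial\Gamma_r}\omega\to0$. Since $\tau^*\eta=-\eta$, the form $\omega+\tau^*\omega$ is closed near $\Sigma$ in $W_P(\Cbb)$. Hence $\int_{\gamma+\tau\gamma}\omega=\int_{\partial\Gamma}(\omega+\tau^*\omega)=0$.

The form $\rho_V-\omega$ is closed on $U\setminus\Zcal_V$. By Lemma \ref{res}, its period on a meridian of a curve $Z$ at a general point $p$ is $-2\pi R_Z(p)$. So $R_Z$ is constant near $p$, and then on all of $Z$ by analyticity. As $Z$ meets $\bar\Gamma$, this period lies in $2\pi\Lambda$. By Lemma \ref{cycle}, the cycle $2\,\partial\Gamma_r-\gamma-\tau\gamma$ bounds in $U$. In $U\setminus\Zcal_V$ it is therefore homologous to an integral combination of meridians, and its class does not depend on $r$. Integrating $\rho_V-\omega$ over it and letting $r\to0$, we get
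\[
2\lim\int_{\partial\Gamma_r}\rho_V-\int_\gamma\rho_C\in2\pi\Lambda .
\]
Together with \eqref{interior}, this gives $8\pi^2\varepsilon\in2\pi\Lambda$.
\end{proof}

\subsection{The class in motivic cohomology}\label{s:mot}

\begin{prop}\label{key}
Let $Y$ be a smooth geometrically connected variety over $\Qbb$, and let $F_i,1-F_i,G_i$ be finitely many units on $Y$ satisfying \eqref{cocycle}. Then there is a class $\alpha\in H^2_\Mcal(Y,\Qbb(3))$ whose regulator is represented by $\sum_i\rho(F_i,G_i)$.
\end{prop}

\begin{proof}
Let $\iota:\Pi\hookrightarrow\Gbb_m^3$ be the surface $x+y=1$, so that $\Pi\simeq(\Pbb^1\setminus\{0,1,\infty\})\times\Gbb_m$. By the Steinberg relation, $\iota^*\{x,y,z\}=0$. Hence $\{x,y,z\}$ lifts to a class $\sigma\in H^3_\Mcal(\iota,\Qbb(3))$. By Lemma \ref{forms}, both $\reg(\sigma)$ and $[\eta,\rho(x,z)]$ are lifts of $[\eta]$ to $H^3_\Dcal(\iota,\Rbb(3))$. Such a lift is unique, since $H^2_\Dcal(\Pi,\Rbb(3))=0$ by Lemma \ref{van}. Thus
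\begin{equation}\label{univ}
\reg(\sigma)=[\eta,\rho(x,z)].
\end{equation}

Let $A\subset\Ocal(Y)^\times$ be the group generated by $-1$ and the $F_i,1-F_i,G_i$. It is the product of $\{\pm1\}$ and a free abelian group with a basis $t_1,\dots,t_n$. Consider
\[
\phi=(t_1,\dots,t_n):Y\to T=\Gbb_m^n .
\]
Then $\phi^*$ maps the group of signed monomials on $T$ isomorphically onto $A$. For each $i$ there is therefore a unique map $\psi_i$, given by three signed monomials, which makes the following square commute:
\[
\xymatrix@C=6em{
Y\ar[r]^{(F_i,\,1-F_i,\,G_i)}\ar[d]_\phi&\Pi\ar[d]^\iota\\
T\ar[r]^{\psi_i}&\Gbb_m^3 .}
\]
As $A_\Qbb$ is a subspace of $\Qbb(Y)^\times_\Qbb$, the relation \eqref{cocycle} holds in $\bigwedge^3A_\Qbb$. This means that $\sum_i\psi_i^*(x\wedge y\wedge z)=0$ in $\bigwedge^3\Ocal(T)^\times_\Qbb$. The Milnor symbol and the form $\eta$ are trilinear and alternating, so
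\[
\sum_i\psi_i^*\{x,y,z\}=0\ \text{ in }H^3_\Mcal(T,\Qbb(3)),\qquad\sum_i\psi_i^*\eta=0\ \text{ as a form on }T(\Cbb).
\]

Let $\sigma_i\in H^3_\Mcal(\phi,\Qbb(3))$ be the pull-back of $\sigma$ by the $i$-th square. By the first identity and (R1), $\sum_i\sigma_i=\delta\alpha$ for some $\alpha\in H^2_\Mcal(Y,\Qbb(3))$. By the second identity and \eqref{univ},
\[
\delta\,\reg(\alpha)=\sum_i\bigl[\psi_i^*\eta,\rho(F_i,G_i)\bigr]=\Bigl[0,\sum_i\rho(F_i,G_i)\Bigr]=\pm\,\delta\Bigl[\sum_i\rho(F_i,G_i)\Bigr].
\]
Here $\delta$ is injective, since $H^2_\Dcal(T,\Rbb(3))=0$ by Lemma \ref{van}. So $\alpha$ or $-\alpha$ has the required regulator.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Part (a) is Lemma \ref{bloch}, and part (b) follows from Lemma \ref{cycle} and Proposition \ref{stokes}. We prove (c) and (d) together. In case (c), take $N=1$ and read the sums over $q$ as empty.

For $q\in S'(K)\setminus\{\Ocal\}$, choose $h_q\in\Cbb(C)^\times$ with divisor $N(q)-N(\Ocal)$, and put
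\begin{equation}\label{nu}
\nu=[\rho_C]+\frac1N\sum_qD(u_q)\,[d\arg h_q]\in H^1(Y(\Cbb),\Rbb).
\end{equation}
By \eqref{period}, the period of $\nu$ around each point other than $\Ocal$ is zero. The periods around all points add up to zero, so the period around $\Ocal$ vanishes too. Thus $\nu\in H^1(C(\Cbb),\Rbb)$.

The Jacobian $E$ acts on $C$ by translations. Remove finitely many closed points from $Y$ so that it becomes stable under $E[N]$. Translations act trivially on $H^1(C(\Cbb),\Rbb)$. The function $\prod_{t\in E[N]}t^*h_q$ is constant, because $q$ and $\Ocal$ have the same orbit and so its divisor is zero. Averaging \eqref{nu} over $E[N]$ therefore gives
\[
\nu=\frac1{N^2}\sum_{t\in E[N]}t^*[\rho_C].
\]
By Proposition \ref{key}, $[\rho_C]=\reg(\alpha)$ with $\alpha\in H^2_\Mcal(Y,\Qbb(3))$. The class $N^{-2}\sum_tt^*\alpha$ is defined over $\Qbb(E[N])\subset\Cbb$, and the Galois group only permutes its terms. By (R2) it descends to a class in $H^2_\Mcal(Y,\Qbb(3))$, whose regulator is $\nu$. Lemma \ref{ext} now gives $\beta\in H^2_\Mcal(C,\Qbb(3))$ with $\reg(\beta)=\nu$.

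Choose the cycle $\gamma$ of Section \ref{s:period} inside the smaller $Y(\Cbb)$. Its class on $C(\Cbb)$ is that of $\partial\Gamma$, which is $c$-invariant. By Conjecture \ref{conj}, or trivially if $\beta=0$, we have $-\frac1{8\pi^2}\int_\gamma\nu=a\cdot L'(E,-1)$ with $a\in\Qbb$. The winding numbers $b_q=\frac1{2\pi}\int_\gamma d\arg h_q$ are integers, and \eqref{nu} yields
\[
-\frac1{8\pi^2}\int_{\partial\Gamma}\rho_C=a\cdot L'(E,-1)+\frac1{4N\pi}\sum_qb_q\cdot D(u_q).
\]
Substituting this in \eqref{eps} completes the proof.\qed

\section{Examples}\label{s:ex}

The examples concern the term $\varepsilon$, and the values found for it do not depend on any conjecture.

\subsection{Cases where $\varepsilon$ vanishes}\label{s:ok}

a) For Lal\'in's polynomial $z+(1+x)(1+y)$, one can take the pairs $(f_j,g_j)$ to be $(-x,1/y)$ and $(-y,x)$. The $g_j$ have modulus 1 on $\bar\Gamma$, so $\varepsilon=0$.

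\smallskip
b) The polynomial $1+(x^2-x+1)y+(x^2+x+1)z$ gives the mixed identity of \cite[Section 5.2(a)]{Tri26}. The functions $g_j$ used there are $x$, $y$ and $g=1+(x^2-x+1)y$. On $\bar\Gamma$, the function $g$ is finite and $|g|\ge|x^2+x+1|$. At a zero of $g$ we would have $x^2+x+1=0$, hence $g=1-2xy$, which is not zero. So $\varepsilon=0$, although $\Gamma$ is not compact. The same reasoning applies to the polynomial $1+(x+1)y+(x-1)z$ of \cite[Section 5.1(d)]{Tri26}.

\subsection{Cases where $\varepsilon$ does not vanish}\label{s:fail}

a) Consider
\[
P_1=(1+x+y)+(1+x)(1+y)z,\qquad P_2=(1+x)(1+y)+(1+x+y)z .
\]
They are exchanged by $z\mapsto1/z$ up to a monomial, so $\m(P_1)=\m(P_2)$. The two coefficients have no common zero on $\Gbb_m^2$, so both surfaces are smooth. Both Maillot varieties project isomorphically onto the smooth genus 1 curve $(1+x)(1+y)(1+xy)=xy$ in $\Gbb_m^2$. As in \cite[Section 5.1(b)]{Tri26}, the relation \eqref{dec} holds for $P_1$ with the pairs
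\[
(-x,\ y),\qquad(-y,\ 1/x),\qquad(-x-y,\ x/y),\qquad(-x/y,\ 1/(1+x+y)).
\]
It holds for $P_2$ after inverting each $g_j$. The $g_j$ are units on the affine curve, and at its six points at infinity the $f_j$ take only the values $0,1,\infty$. So both polynomials satisfy the hypotheses of Theorem \ref{main}, with all $u_p=0$.

For $P_1$ we have $|1+x+y|\ge|(1+x)(1+y)|$ on $\bar\Gamma$. The $g_j$ thus have no zeros or poles there, and $\varepsilon(P_1)=0$. Passing to $P_2$ changes the sign of $\rho_C$. It also changes the sign of $\partial\Gamma$, since the two chains lie above complementary regions of $\Tbb^2$. The integral in \eqref{eps} is therefore the same for both polynomials. Since $\m(\tilde P_1)=0$, Smyth's formula \cite{Smy81} gives
\[
\varepsilon(P_2)=-\m(1+x+y)=-L'(\chi_{-3},-1)=-\tfrac1\pi D(e^{i\pi/3})\neq0 .
\]
This agrees with Proposition \ref{stokes}. Indeed, for $P_2$ the set $\bar\Gamma$ meets the curve $Z:1+x+y=0$ at two points, where $R_Z=\pm D(e^{i\pi/3})$.

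If Theorem \ref{main}(c) held without $\varepsilon$, subtracting the formulas for $P_1$ and $P_2$ would give $L'(\chi_{-3},-1)\in\Qbb\cdot L'(E,-1)$. We cannot disprove this relation, but nothing of the kind is expected.

\smallskip
b) Compactness of $\Gamma$ does not imply $\varepsilon=0$. In Section \ref{s:ok}(a), add the pairs $(t,(1+t^2)^2)$ and $(-t^2,1-t)$ with $t=1+x-y$. Their contributions to \eqref{dec} cancel. They add to $\rho_V$ the pull-back by $t$ of a closed form on a punctured projective line, whose only nonzero local periods are $\mp4\pi D(i)$ at $\pm i$. On $\Gamma$, the function $t$ takes the values $\pm i$ only at $(x,y)=(\pm i,1)$, with local degrees $\pm1$. So $\int_{\partial\Gamma}\rho_C$ changes by $16\pi D(i)$ in absolute value, and the new decomposition has $|\varepsilon|=\frac2\pi D(i)$.

\end{document}
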